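\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\psEff}{\overline{\operatorname{Eff}}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

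\title[The Picard number of fibred varieties]{The Picard number of fibred varieties and the curvature of the pseudo-effective cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a fibration of a $\QQ$-factorial projective variety, in any dimension and any characteristic. We show that if $\psEff(X)$ is polyhedral near the pull-back $e$ of an ample class, then $\rho(X)$ is the sum of three contributions, coming from the base, the generic fibre and the degenerate fibres. This was known for surfaces, and for special contractions of Mori dream spaces.

Without any hypothesis on the cone, the defect in this formula counts the directions, numerically trivial on the generic fibre, in which the boundary of the cone bends at $e$. The bending is exactly quadratic.

For a smooth complex variety fibred over a curve we compute the quadratic term, both for the pseudo-effective cone and for the nef cone. It is a slope of the generic fibre, of the kind that governs the $J$-equation, taken with respect to a class defined by the N\'eron--Tate height. In positive characteristic this term need not exist.
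\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Mori dream space has a polyhedral pseudo-effective cone \cite{HK}, so one can rule out the Mori dream property by finding a point where this cone is round. Fallucca, Pignatelli and Polizzi look for such a point at the class of a fibre. They prove in \cite[Theorem A]{FPP} that if $f$ is a fibration of a smooth complex projective surface $S$ over a curve and $\psEff(S)$ is polyhedral, then $\rho(S)=n(f)+2$. Here a fibre with $k$ components adds $k-1$ to $n(f)$. We extend this theorem to all dimensions, and we measure how round the cone is when the equality fails.

Let $f\colon X\to Y$ be a fibration over an algebraically closed field, with $X$ $\QQ$-factorial. Let $F$ be its geometric generic fibre, and let $e$ be the pull-back of an ample divisor of $Y$. Our first result is proved as Theorem \ref{thm:criterion}.

\begin{mainthm}\label{thm:A}
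The cone $\psEff(X)$ is polyhedral near $e$ if and only if its image in $N^1(F)$ is polyhedral and
\begin{equation}\label{eq:formula}
\rho(X)=\rho_w(Y)+d(f)+n(f).
\end{equation}
In particular, \eqref{eq:formula} holds whenever $\psEff(X)$ is polyhedral.
\end{mainthm}

Here $\rho_w(Y)$ is the rank of the group of Weil divisors modulo algebraic equivalence, which is $\rho(Y)$ if $Y$ is $\QQ$-factorial. The number $d(f)$ is the rank of the restriction map $N^1(X)\to N^1(F)$, and $n(f)$ counts the surplus vertical divisors, see Definition \ref{def:n}. For a surface, $\rho_w(Y)=d(f)=1$.

The surface case refines work of Rabindranath \cite{Rab}. It also follows from \cite[Proposition 2.3 and Remark 2.4]{CLTU}, and it is stated for $\QQ$-factorial surfaces in \cite[Section 3]{Pig}. These arguments use the light cone of the intersection form. In higher dimension, Casagrande \cite[Corollary 2.16]{Cas} proved \eqref{eq:formula} by running a minimal model program. She assumes that $X$ is a Mori dream space and that $f$ is special, which means that $Y$ is $\QQ$-factorial and no divisor is mapped into codimension two. Theorem \ref{thm:A} needs neither assumption.

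We deduce Theorem \ref{thm:A} from a statement with no hypothesis on the cone. Let $T(f)$ be the kernel of $N^1(X)\to N^1(F)$, and let $V(f)\subseteq T(f)$ be the span of the vertical divisors. Fix an ample divisor $H$ on $X$. The boundary of $\psEff(X)$ is described by the convex function
\[
\tau(v):=\min\{s\in\RR \mid e+v+sH\in\psEff(X)\}.
\]

\begin{mainthm}\label{thm:B}
We have
\[
\rho(X)=\rho_w(Y)+d(f)+n(f)+\dim T(f)/V(f),
\]
and there are constants $c,C>0$ such that, for all $v\in T(f)$ close to $0$,
\begin{equation}\label{eq:pinch}
c\,\dist(v,V(f))^2\leq\tau(v)\leq C\,\dist(v,V(f))^2 .
\end{equation}
\end{mainthm}

The equality is a count of Shioda--Tate type, compare \cite{Kahn,Ogu}. The substance is \eqref{eq:pinch}, which traps the boundary between two paraboloids. Over $\CC$, the positivity of $\tau$ on $T(f)\setminus V(f)$ also follows from a theorem of Lehmann \cite{Leh}.

It is then natural to ask for the exact paraboloid. We find it when the base is a complex curve. A class $v\in T(f)$ determines a nef class $\beta_v\in N^1(F)$, whose degree on a curve $\Gamma\subseteq F$ is the N\'eron--Tate height of $v|_\Gamma$, see Definition \ref{def:slope}. Define $\tau_{\mathrm{nef}}$ like $\tau$, with $\Nef(X)$ in place of $\psEff(X)$.

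\begin{mainthm}\label{thm:C}
Let $X$ be a smooth complex projective variety fibred over a curve, let $e$ be the class of a fibre, and set $m=\dim F$. For every $v\in T(f)$,
\begin{equation}\label{eq:C1}
\lim_{t\to0}\frac{\tau(tv)}{t^2}=\inf_{(\pi,L)}\ m\,\frac{\pi^*\beta_v\cdot L^{m-1}}{L^m}.
\end{equation}
Here $\pi\colon F'\to F$ is a birational morphism from a smooth projective variety, and $L$ is an ample $\QQ$-divisor on $F'$ with $\pi^*H-L$ effective up to $\QQ$-linear equivalence. If $v$ has degree zero on all vertical curves, then also
\begin{equation}\label{eq:C2}
\lim_{t\to0}\frac{\tau_{\mathrm{nef}}(tv)}{t^2}=\sup_{Z}\ \dim Z\,\frac{\beta_v\cdot H^{\dim Z-1}\cdot Z}{H^{\dim Z}\cdot Z},
\end{equation}
where $Z$ runs over the subvarieties of $F$ of positive dimension.
\end{mainthm}

The condition on vertical curves can always be achieved by adding an element of $V(f)$. The ratios in \eqref{eq:C2} are the slopes that appear in the theory of the $J$-equation \cite{LS}. The right-hand side of \eqref{eq:C1} is the algebraic form of the minimal $J$-slope of Datar, Mete and Song \cite{DMS}.

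For a surface, Theorem \ref{thm:C} says that both cones agree with the light cone to second order at $e$, in the directions orthogonal to all vertical curves. For the square of a curve this is contained in Vojta's work \cite{Voj}. For other surfaces it can also be deduced from the $1+\varepsilon$ height inequality of McQuillan and Yamanoi \cite{Yam}. The restriction to characteristic zero is necessary, see Remark \ref{rem:charp}. We do not determine the limit when $\dim Y\geq2$.

The proof of Theorem \ref{thm:C} follows the method of Vojta and Faltings \cite{Voj,Fal}. General versions of this method are due to R\'emond \cite{Rem} and, over function fields, to Liu \cite{Liu} and Jiang \cite{Jia}. To reach the exact constant we use many factors, with a polarization adapted to the subvarieties at each step. We estimate the volume of the auxiliary divisor by the law of large numbers. This last idea comes from Faltings and W\"ustholz \cite{FW} and, in combination with Morse inequalities, from Demailly \cite{Dem11}.

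Section \ref{sec:prelim} collects facts on heights. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:main}, along with consequences for Mordell--Weil groups and for products. Sections \ref{sec:slopes} and \ref{sec:vojta} study the minima of twisted heights, and Section \ref{sec:curvature} proves Theorem \ref{thm:C}.

\medskip
\noindent{\bf Notation and conventions.} The ground field $k$ is algebraically closed, and varieties are integral. A \emph{fibration} is a morphism $f\colon X\to Y$ of normal projective varieties with $f_*\cO_X=\cO_Y$ and $0<\dim Y<\dim X$. We always assume that $X$ is $\QQ$-factorial. We put $K=k(Y)$. The geometric generic fibre is irreducible; $F$ denotes the normalization of its reduction, and $m=\dim F$. A subvariety is \emph{vertical} if it does not dominate $Y$.

The spaces $N^1$ have real coefficients, and $N^1(X)$ carries a fixed norm. A cone is \emph{polyhedral near} $e$ if it agrees with a polyhedral cone in a neighbourhood of $e$. We often omit pull-backs from the notation. The value of a constant $C$ may change from line to line.

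\section{Preliminaries: heights on the generic fibre}\label{sec:prelim}

We use the Hodge index theorem in the following form. On a projective variety of dimension $n\geq2$, the form $D\cdot D'\cdot H_1\cdots H_{n-2}$ on $N^1$ has signature $(1,\rho-1)$ if the $H_i$ are ample. It has at most one positive eigenvalue if they are nef. In particular, a Weil divisor on $X$ that is algebraically equivalent to zero is numerically trivial.

Our references for heights are \cite{Lang,Con}. A \emph{model} of a projective $\overline K$-variety is a projective variety over the normalization $Y'$ of $Y$ in a finite extension $K'$, having the given variety as geometric generic fibre. We enlarge $K'$ whenever needed. We write $X'$ for the normal model of $F$ that is finite over $X$.

Let $D$ be an $\RR$-Cartier divisor on a model, or on $X$. For a $\overline K$-point $x$ with closure $\bar x$, set
\[
h_D(x):=\frac{D\cdot e^{\dim Y-1}\cdot\bar x}{e^{\dim Y}\cdot\bar x}.
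\]
This is a Weil height for the restriction of $D$ to the generic fibre, and $h_e=1$. If $D$ is effective, then $h_D\geq0$ outside its support. So if $D$ is big, then $h_D\geq0$ on a dense open set.

Since $F$ is normal, $\hat A:=\Pic^0(F)_{\mathrm{red}}$ is an abelian variety. Let $A$ be its dual and $\alpha\colon F\to A$ the Albanese morphism defined by a base point. The image of $\alpha$ generates $A$. The canonical height of the Poincar\'e bundle is a bilinear pairing $\langle\,,\rangle$ between $A(\overline K)_\RR$ and $\hat A(\overline K)_\RR$. Let $q$ be a symmetric ample $\QQ$-line bundle on $A$, and put $\phi_q(u)=t_u^*q-q$. The N\'eron--Tate height $\hat h_q$ is a non-negative quadratic form, and
\begin{equation}\label{eq:quadratic}
\hat h_q(u+u')=\hat h_q(u)+\langle u,\phi_qu'\rangle+\hat h_q(u').
\end{equation}

An $\RR$-divisor $v$ with class in $T(f)$ restricts to an element $\xi\in\hat A(\overline K)_\RR$. Put $\ell(x):=\langle\alpha(x),\xi\rangle$. Functoriality of heights and the Cauchy--Schwarz inequality give
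\begin{equation}\label{eq:neron}
h_v=\ell+O(1),\qquad |\ell|\leq C\sqrt{h+1}
\end{equation}
for any non-negative ample height $h$ on $F$.

We need the following theorem of Lang and N\'eron, see \cite[Theorem 9.15]{Con} or \cite[Chapter 6, \S5]{Lang}.

\begin{theorem}\label{thm:LN}
The kernel of an ample N\'eron--Tate height on $\hat A(K')_\RR$ is spanned by the $k$-points of the $K'/k$-trace of $\hat A$. In particular, if $\langle u,\xi\rangle=0$ for all $u\in A(\overline K)$, then $\xi$ lies in this span.
\end{theorem}

\section{The main theorem}\label{sec:main}

\begin{definition}\label{def:n}
For a prime divisor $B\subset Y$, let $k_B$ be the number of prime divisors of $X$ with image $B$. Call a prime divisor of $X$ \emph{exceptional} if its image has codimension at least two. Set
\[
n(f):=\sum_B(k_B-1)+\#\{\text{exceptional prime divisors}\}.
\]
\end{definition}

This number is finite, because the fibres over a dense open subset of $Y$ are irreducible of dimension $m$. We first count the vertical classes.

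\begin{lemma}\label{lem:count}
We have $\dim V(f)=\rho_w(Y)+n(f)$.
\end{lemma}

\begin{proof}
We use rational coefficients. The morphism $f$ is flat over a smooth open set $Y^\circ$ whose complement has codimension at least two. For a Weil divisor $B$ on $Y$, let $f^\sharp B$ be the closure of its pull-back over $Y^\circ$. Let $\mathcal D$ be the space of divisors $f^\sharp B+E$ with $E$ exceptional. It has codimension $\sum(k_B-1)$ in the space of vertical divisors.

Every numerically trivial vertical divisor $D$ lies in $\mathcal D$. Indeed, let $B$ be prime and let $X_B$ be the fibre over its generic point. Choose $\lambda$ so that $D-\lambda f^\sharp B$ is effective near $X_B$ and does not contain $X_B$. This divisor is numerically trivial on $X_B$, so it contains every component of $X_B$ that it meets. Since $X_B$ is connected, it meets none.

The map $D\mapsto f_*(D\cdot H^m)$ sends $f^\sharp B+E$ to a fixed positive multiple of $B$. A numerically trivial Cartier divisor has an algebraically trivial multiple. Hence we get a surjection from $\mathcal D/{\equiv}$ onto the space of Weil divisors of $Y$ modulo algebraic equivalence. If $B$ is algebraically trivial, then so is $f^\sharp B$ over $Y^\circ$, and $f^\sharp B$ is algebraically equivalent on $X$ to an exceptional divisor \cite[\S10.3]{Ful}. So the kernel is spanned by the exceptional prime divisors.

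It remains to see that these are independent. Suppose that $E^+\equiv E^-$, where $E^\pm$ are effective and exceptional, have no common component, and are not both zero. Let $b\leq\dim Y-2$ be the largest dimension of the image of a component; say it occurs in $E^+$. Consider the form $(D,D')=D\cdot D'\cdot e^b\cdot H^{\dim X-b-2}$. We have
\[
(e,e)>0,\qquad (E^+,e)=0,\qquad (E^+,E^+)=(E^+,E^-)\geq0 .
\]
By the Hodge index theorem, $E^+$ lies in the kernel of the form. This contradicts $(E^+,H)>0$.
\end{proof}

Intersecting with $e^{\dim Y}\cdot H^{m-1}$ shows that $\tau\geq0$ on $T(f)$. Every vertical prime divisor lies in the pull-back of an effective multiple of the given ample divisor of $Y$. Therefore
\begin{equation}\label{eq:vertical}
\tau(w)=0\quad\text{for all $w\in V(f)$ close to $0$.}
\end{equation}

In the next proof, the theorem of the square plays the role that the light cone has on a surface.

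\begin{proposition}\label{prop:upper}
We have $\tau(v)\leq C\|v\|^2$ for all $v\in T(f)$ close to $0$.
\end{proposition}

\begin{proof}
By convexity it is enough to prove $\tau(tv)=O(t^2)$ as $t\to0^+$, for the elements $v$ of a basis of $T(f)$ and their opposites. Embed $A$ in $\PP^M$ by a very ample line bundle $\Theta$. A numerically trivial line bundle has a power in $\Pic^0$, and $\phi_\Theta$ is onto. So we may assume that $v$ is a Cartier divisor with
\[
v|_F\sim\alpha^*(t_u^*\Theta-\Theta),\qquad u\in A(K').
\]

For $i\in\mathbb Z$, the morphism $\alpha+iu\colon F\to A$ gives a rational map $X'\dashrightarrow\PP^M_k$, defined in codimension one. Let $D_i$ be the pull-back of a general hyperplane; it is an effective Weil divisor. Write $D\preceq D'$ when $D'-D$ is linearly equivalent to an effective divisor.

Take a normal model $\mathcal A$ of $A$ on which the maps to $\PP^M_k$ given by $t_{-u}$, $\mathrm{id}$ and $t_u$ are morphisms. Let $\Theta_{-1},\Theta_0,\Theta_1$ be the pull-backs of $\cO(1)$. By the theorem of the square, $\Theta_1-2\Theta_0+\Theta_{-1}$ is trivial on the generic fibre. So, for some integer $c>0$, the divisor $ce-(\Theta_1-2\Theta_0+\Theta_{-1})$ is linearly equivalent to an effective vertical Cartier divisor. The image of $\alpha+iu\colon X'\dashrightarrow\mathcal A$ is not vertical, so we can pull back and obtain
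\[
D_{i+1}-2D_i+D_{i-1}\preceq ce\quad\text{for all } i.
\]
Enlarging $c$, we also have $D_1-D_0\preceq v+ce$ and $D_0\preceq cH$. Summing twice gives
\[
0\preceq D_\nu\preceq cH+\nu v+c\nu^2e
\]
for every integer $\nu\geq1$. After pushing forward to $X$, this says that $\tau(v/(c\nu))\leq\nu^{-2}$. For small $t>0$, choose $\nu$ with $t\leq1/(c\nu)\leq2t$. Convexity and $\tau(0)=0$ give $\tau(tv)\leq4c^2t^2$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $T'$ be a complement of $V(f)$ in $T(f)$. There is $c>0$ such that $\tau(v)\geq c\|v\|^2$ for all $v\in T'$ with $\|v\|\leq1$.
\end{proposition}

\begin{proof}
Lift $T'$ linearly to a space of $\RR$-divisors, and let $\xi_v\in\hat A(K')_\RR$ be the restriction of $v$. The $O(1)$ in \eqref{eq:neron} is then uniform for $\|v\|\leq1$.

Suppose that $\langle\,\cdot\,,\xi_v\rangle=0$. By Theorem \ref{thm:LN}, $\xi_v$ is a real combination of $k$-points of the trace $A_0$ of $\hat A$. Each such point is the restriction of an algebraically trivial Weil divisor on $X'$, as one sees by extending the pull-back of the Poincar\'e bundle to a Weil divisor on $X'\times_kA_0$. So $v$ is algebraically equivalent on $X'$ to a vertical divisor. Pushing forward to $X$ gives $v\in V(f)$, hence $v=0$.

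By compactness of the unit sphere, there is therefore a finite set $U\subset A(\overline K)$ such that every $v\in T'$ satisfies $\langle u,\xi_v\rangle\leq-\|v\|$ for some $u\in U$.

Choose $N$ so that $\Sigma\colon F^N\to A$, $\Sigma(x)=\sum\alpha(x_i)$, is onto. Choose a rational map $g\colon F^N\dashrightarrow\PP^b$ such that $(\Sigma,g)$ is dominant and generically finite. The pull-back of an ample class by this map is big. Hence, for a fixed symmetric ample $q$ on $A$,
\[
\sum h_H(x_i)\leq C\bigl(\hat h_q(\Sigma x)+h_{\cO(1)}(gx)+1\bigr)
\]
on a dense open subset of $F^N$.

Now take $0<\|v\|\leq1$, the corresponding $u\in U$, an integer $\nu\geq1$, and $s>\tau(v)$. The points $x$ with $\Sigma x\in\nu u+A_{\mathrm{tors}}$ and $gx\in\PP^b(k)$ are Zariski dense. The class $e+v+sH$ is big, so one of these points gives
\[
0\leq\sum h_{e+v+sH}(x_i)\leq C_1-\nu\|v\|+C_2s\nu^2 ,
\]
where $C_1,C_2\geq1$ do not depend on $v,\nu,s$. The choice $\nu=\lceil2C_1/\|v\|\rceil$ yields $s\geq\|v\|^2/(9C_1C_2)$.
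\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The equality follows from Lemma \ref{lem:count}, since $\rho(X)=d(f)+\dim T(f)$. For small $w\in V(f)$ and $v\in T'$, convexity and \eqref{eq:vertical} give
\[
2\tau(v/2)\leq\tau(v+w)+\tau(-w)=\tau(v+w)\leq\tfrac12\tau(2v)+\tfrac12\tau(2w)=\tfrac12\tau(2v).
\]
So \eqref{eq:pinch} follows from Propositions \ref{prop:upper} and \ref{prop:lower}.
\end{proof}

By Lemma \ref{lem:count}, formula \eqref{eq:formula} is equivalent to $T(f)=V(f)$. Thus the next statement is Theorem \ref{thm:A}.

\begin{theorem}\label{thm:criterion}
The cone $\psEff(X)$ is polyhedral near $e$ if and only if $T(f)=V(f)$ and the image of $\psEff(X)$ in $N^1(F)$ is polyhedral.
\end{theorem}

\begin{proof}
Let $\mathcal C=\psEff(X)+\RR e$. This is the cone generated by $\psEff(X)-e$, so it depends only on $\psEff(X)$ near $e$. It has the same image in $N^1(F)$ as $\psEff(X)$.

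Suppose that $\psEff(X)$ is polyhedral near $e$. Then $\mathcal C$ and its image are polyhedral. Moreover, $t\mapsto\tau(tv)$ is linear for small $t\geq0$. For $v\in T(f)\setminus V(f)$ this would contradict \eqref{eq:pinch}, so $T(f)=V(f)$.

Conversely, suppose that the two conditions hold. By \eqref{eq:vertical}, $\mathcal C$ contains $T(f)$. So $\mathcal C$ is the inverse image of its image, and it is polyhedral. Choose generators $w_i$ of $\mathcal C$ with $e+w_i\in\psEff(X)$. Every small $w\in\mathcal C$ is a convex combination of $0$ and the $w_i$, so $e+w\in\psEff(X)$. Hence $\psEff(X)$ agrees with $\mathcal C$ near $e$.
\end{proof}

We record two consequences. The first extends the corollary on elliptic surfaces in \cite[Section 3]{FPP}. The second extends Rabindranath's theorem on the square of a curve \cite{Rab}.

\begin{corollary}
Let $X$ be a smooth complex projective variety with $h^1(\cO_X)=0$, and suppose that the generic fibre of $f\colon X\to Y$ is an abelian variety. If $\psEff(X)$ is polyhedral near $e$, then the Mordell--Weil group of $f$ is finite.
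\end{corollary}

\begin{proof}
The group $\Pic(X)$ is finitely generated and surjects onto the Picard group of the generic fibre. Since $T(f)=V(f)$ and $h^1(\cO_X)=0$, a line bundle with class in $T(f)$ has a power that is trivial on the generic fibre. So $\hat A(K)$ is finite. A polarization maps $A(K)$ to $\hat A(K)$ with finite kernel.
\end{proof}

\begin{corollary}
Let $X_1,X_2$ be smooth projective varieties whose Albanese varieties have a common non-zero isogeny factor. Then $\psEff(X_1\times X_2)$ is not polyhedral.
\end{corollary}

\begin{proof}
The projection onto $X_1$ has $n(f)=0$ and $d(f)=\rho(X_2)$. On the other hand, $\rho(X_1\times X_2)-\rho(X_1)-\rho(X_2)$ is the rank of $\operatorname{Hom}(\operatorname{Alb}X_1,\Pic^0X_2)$, which is positive.
\end{proof}

\section{Slopes and minima of heights}\label{sec:slopes}

From now on $k=\CC$, the base $Y$ is a curve, and $e$ is the pull-back of a point. Intersection numbers on a model over $K'$ are divided by $[K':K]$, and $\overline Z$ denotes the closure of a subvariety $Z$ of the generic fibre. In this section and the next, $F$ is any smooth projective $\overline K$-variety of dimension $m\geq1$, and $\xi\in\hat A(\overline K)_\RR$ is arbitrary.

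For a real function $h$ on $Z(\overline K)$, put $\ess_Zh=\sup_U\inf_Uh$, where $U$ runs over the dense open subsets of $Z$.

\begin{lemma}\label{lem:ess}
Let $D$ be a class on a smooth model of $Z$. If $\ess_Zh_D\geq0$, then $D$ is pseudo-effective. The converse holds if $D|_Z$ is big.
\end{lemma}

\begin{proof}
By \cite{BDPP}, pseudo-effectivity can be tested on general complete intersection curves of very ample divisors on birational modifications. These curves are horizontal and meet any given dense open set. So if $\ess_Zh_D\geq0$, then $D+\varepsilon e$ is pseudo-effective for all $\varepsilon>0$. Conversely, if $D|_Z$ is big, then $D+ce$ is big for $c\gg0$. If $D$ is also pseudo-effective, it follows that $D+\varepsilon e$ is big for all $\varepsilon>0$.
\end{proof}

Let $\Gamma\subseteq F$ be a curve with normalization $\widetilde\Gamma$. Define $\psi_\Gamma\colon\hat A\to A$ by $\psi_\Gamma(\eta)=-\alpha(D)$, where $D$ is a divisor of $\eta|_{\widetilde\Gamma}$ and $\alpha$ is extended additively. This is the homomorphism attached to the pull-back of the theta divisor under $\hat A\to\operatorname{Jac}(\widetilde\Gamma)$. Extend $\psi$ linearly to $1$-cycles $\gamma$.

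Fix an abstract isomorphism of fields $\overline K\simeq\CC$. On rational homology, and up to sign, $\psi_\gamma$ is the cap product with $\alpha_*\gamma$, while $\phi_q$ is the contraction with $c_1(q)$; compare \cite[\S11.6]{BL}. Homological and numerical equivalence agree for rational $1$-cycles, so $\psi_\gamma$ depends only on the numerical class of $\gamma$.

\begin{definition}\label{def:slope}
Let $\beta\in N^1(F)$ be the class with $\beta\cdot\gamma=\frac12\langle\psi_\gamma\xi,\xi\rangle$. Thus $\beta\cdot\Gamma\geq0$ is the N\'eron--Tate height of $\xi|_{\widetilde\Gamma}$ for the theta polarization. We write $\beta_v$ when $\xi$ is the restriction of $v$. For an ample $\QQ$-divisor $L$ on $F$ and a subvariety $Z$ of dimension $j\geq1$, set
\[
\gamma(Z):=\frac{j\,L^{j-1}\cdot Z}{L^j\cdot Z},\qquad\mu_L(Z):=\beta\cdot\gamma(Z),\qquad\mu_L^*:=\sup_Z\mu_L(Z).
\]
\end{definition}

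The supremum is finite because $L\cdot\gamma(Z)\leq m$. The next lemma is the classical description of the N\'eron--Tate height as an intersection number.

\begin{lemma}\label{lem:flat}
Let $v$ be an $\RR$-divisor extending $\xi$ on a smooth model of $F$. After adding a vertical divisor, $v$ has degree zero on all vertical curves. In that case $v^2\cdot\overline\Gamma=-2\beta\cdot\Gamma$ for every curve $\Gamma\subseteq F$.
\end{lemma}

\begin{proof}
Let $H$ be ample on the model. The form $D\cdot D'\cdot H^{m-1}$ is negative semi-definite on the orthogonal of $e$, which contains $v$ and the vertical divisors. By orthogonal projection we can arrange that $v\cdot H^{m-1}\cdot E=0$ for every component $E$ of a fibre. This suffices if $m=1$. If $m\geq2$, then $v^2\cdot H^{m-2}\cdot E\leq0$, with equality only if $v|_E\equiv0$. The sum of these numbers over a fibre, with multiplicities, is zero. This proves the first claim.

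Extend $h_v$ additively to divisors $D$ of degree zero on $\widetilde\Gamma$. It vanishes on principal divisors, because $v$ has degree zero on vertical curves. By \eqref{eq:neron} and Riemann--Roch, the homomorphism $D\mapsto h_v(D)-\langle\alpha(D),\xi\rangle$ is bounded on the Jacobian, so it is zero. For $D=v|_{\widetilde\Gamma}$ this gives $v^2\cdot\overline\Gamma=-\langle\psi_\Gamma\xi,\xi\rangle$.
\end{proof}

\begin{proposition}\label{prop:minima}
Let $h_L$ be a Weil height for $L$, and let $Z\subseteq F$ be a fixed subvariety of dimension $j\geq1$. As $\nu\to+\infty$,
\begin{gather}
\ess_Z(h_L+\nu\ell)\geq-\mu_L(Z)\,\nu^2-O(\nu),\label{eq:Z1}\\
\ess_Z(h_L+\nu\ell)+j\inf_F(h_L+\nu\ell)\leq-(j+1)\,\mu_L(Z)\,\nu^2+O(\nu).\label{eq:Z2}
\end{gather}
\end{proposition}

\begin{proof}
Choose a smooth model on which $L$ extends to an ample $\QQ$-divisor, and take $v$ as in Lemma \ref{lem:flat}. Put $D=L+\nu v$, so that $h_D=h_L+\nu\ell+O(\nu)$. Set $a=\inf_Fh_D$ and $b=\ess_Zh_D$. Zhang's inequalities \cite{Zha} read
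\begin{equation}\label{eq:zhang}
\frac{b+ja}{j+1}\leq\frac{D^{j+1}\cdot\overline Z}{(j+1)\,L^j\cdot Z}\leq b .
\end{equation}
We recall the reason. The class $D-ae$ is nef, and $D-be$ is pseudo-effective on a resolution of $\overline Z$ by Lemma \ref{lem:ess}. The left inequality is $(D-ae)^j\cdot(D-be)\cdot\overline Z\geq0$. For $b'>b$, the class $D-b'e$ is not big on $\overline Z$. Siu's criterion \cite[Theorem 2.2.15]{Laz}, applied to the nef classes $D-ae$ and $(b'-a)e$, then gives the right inequality.

We have $a\geq-C\nu^2$ by \eqref{eq:neron}. We have $b\leq C\nu$ because $CL-v$ is ample for large $C$. So the middle term of \eqref{eq:zhang}, which is a polynomial in $\nu$, has degree at most two. By Lemma \ref{lem:flat}, its coefficient of $\nu^2$ is
\[
\frac j2\cdot\frac{v^2\cdot L^{j-1}\cdot\overline Z}{L^j\cdot Z}=-\mu_L(Z).\qedhere
\]
\end{proof}

\section{A sharp inequality of Vojta type}\label{sec:vojta}

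In \eqref{eq:Z1}, the closed set that must be removed from $Z$ depends on $\nu$. The next theorem shows that these moving exceptional sets do not affect the leading term of the minimum.

\begin{theorem}\label{thm:vojta}
We have $\inf_F(h_L+\nu\ell)=-(\mu_L^*+o(1))\,\nu^2$ as $\nu\to+\infty$.
\end{theorem}

The statement is invariant under scaling of $L$, and it is trivial if $A=0$. So we assume that $A\neq0$, that $F\subseteq\PP^M$ with $L=\cO(1)$, and that $h=h_L\geq0$ is the standard height.

For $Z\subseteq\PP^M$ of dimension $j$, put $h(Z)=\cO(1)^{j+1}\cdot\overline Z\geq0$, with the closure taken in $Y'\times\PP^M$. The height $h(G)$ of a form $G$ is that of its vector of coefficients; it equals the height of the divisor of $G$. Since $\cO(1)$ and $e$ are nef, we have the following standard facts.
\begin{itemize}
\item[(a)] If $G$ does not vanish on $Z$, each component of $Z\cap\{G=0\}$ has degree at most $\deg G\deg Z$ and height at most $h(Z)\deg G+h(G)\deg Z$.
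\item[(b)] A linear projection defined over $\CC$, with centre disjoint from $Z$, does not increase the degree or the height. In particular, if $Z\neq\PP^M$, then $Z$ lies on a hypersurface of degree at most $\deg Z$ and height at most $h(Z)$.
\item[(c)] Let $\mathcal Z$ be the closure of $Z_1\times\dots\times Z_N$, let $j_i=\dim Z_i$, and let $L_i$ be the pull-back of $\cO(1)$ from the $i$-th factor. Then
\[
L_i\cdot\prod_rL_r^{j_r}\cdot\mathcal Z=h(Z_i)\prod_{r\neq i}\deg Z_r,
\]
and all other monomials of top degree in the $L_r$ vanish on $\mathcal Z$.
\end{itemize}

\subsection{The auxiliary divisor}
Fix a positive rational multiple $\gamma_0$ of the $1$-cycle $L^{m-1}$. Given subvarieties $Z_1,\dots,Z_N\subseteq F$ of dimensions $j_i\geq1$, put
\[
Z=\prod Z_i,\qquad j=\sum j_i,\qquad\gamma=\gamma_0+\frac1N\sum\gamma(Z_i).
\]
Use the isomorphism $\overline K\simeq\CC$, and let $R_\gamma$ be the Hermitian form $\eta\mapsto\int_\gamma\sqrt{-1}\,\alpha^*(\eta\wedge\bar\eta)$ on $H^0(A,\Omega^1)$. We have $R_\gamma\geq R_{\gamma_0}>0$, so $\psi_\gamma$ is a rational polarization of $\hat A$. Let $q$ be the symmetric ample $\QQ$-line bundle on $A$ with $\phi_q=\psi_\gamma^{-1}$.

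The description of $\phi_q$ and $\psi_\gamma$ on homology shows that
\begin{equation}\label{eq:c1q}
c_1(q)=\sqrt{-1}\,\sum\eta_a\wedge\bar\eta_a
\end{equation}
for an $R_\gamma$-orthonormal basis $(\eta_a)$. If $q_0$ is defined in the same way from $\gamma_0$, then $q_0-q$ is nef, and so $\hat h_q\leq\hat h_{q_0}$.

For positive integers $b_1,\dots,b_N$, define $\Sigma\colon Z\to A$ by $\Sigma(z)=\sum b_i\alpha(z_i)$, and set
\[
P=\sum b_i^2L_i,\qquad Q=\frac1N\,\Sigma^*q .
\]

\begin{lemma}\label{lem:big}
There are $N\geq2$ and $\delta>0$, depending only on $F$, $L$ and $\gamma_0$, such that $\vol_Z(P-Q)\geq\delta\,P^j\cdot Z$ for all choices of the $Z_i$ and the $b_i$.
\end{lemma}

\begin{proof}
Let $\omega$ be a K\"ahler form in $c_1(L)$. At a smooth point $z_i\in Z_i$, let $R_i(z_i)$ be the Hermitian form that sends $\eta$ to the squared norm of $\alpha^*\eta|_{Z_i}$ at $z_i$, namely
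\[
R_i(z_i)(\eta)=j_i\,\frac{\sqrt{-1}\,\alpha^*(\eta\wedge\bar\eta)\wedge\omega^{j_i-1}}{\omega^{j_i}}(z_i).
\]
Its mean for the probability measure $\omega^{j_i}/\deg Z_i$ is $R_{\gamma(Z_i)}$. Restriction to a subspace does not increase the norm of a covector. So $R_i(z_i)\leq C_0R_{\gamma_0}$, with $C_0$ independent of $Z_i$ and $z_i$.

Write these forms as matrices in the basis $(\eta_a)$, so that $R_\gamma=I$. Then
\[
0\leq R_i\leq C_0I,\qquad R_{\gamma_0}\geq\kappa I,\qquad\text{where }\kappa=1/(1+C_0).
\]

The form $\Omega=\sum b_i^2\omega_i$ represents $P$, and $\Omega^j/(P^j\cdot Z)$ is the product of the above probability measures. The Gram matrix of the forms $\Sigma^*\eta_a$ with respect to $\Omega$ is $\sum R_i(z_i)$, because the factors $b_i$ cancel. By \eqref{eq:c1q}, the non-zero eigenvalues of the form $c_1(Q)$ with respect to $\Omega$ are those of
\[
S=\frac1N\sum R_i(z_i).
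\]
Thus $\theta=\Omega-c_1(Q)$ is positive where $S<I$, and $\theta^j=\det(I-S)\,\Omega^j$.

The matrix $S$ is an average of independent, uniformly bounded matrices, and its mean is $I-R_{\gamma_0}\leq(1-\kappa)I$. By Chebyshev's inequality, $S\leq(1-\kappa/2)I$ outside a set of probability $O(1/N)$. Moreover $\det(I-S)$ is uniformly bounded.

Demailly's Morse inequality \cite{Dem85} bounds the volume from below by the integral of $\theta^j$ over the set where $\theta$ has at most one negative eigenvalue. Applied on a resolution of $Z$, it gives
\[
\frac{\vol_Z(P-Q)}{P^j\cdot Z}\geq(\kappa/2)^{\dim A}-O(1/N),
\]
with an implied constant that depends only on $C_0$ and $\dim A$.
\end{proof}

\subsection{Siegel's lemma and the product theorem}

\begin{lemma}\label{lem:siegel}
Let $g\colon W\to Y'$ be a smooth model of a variety of dimension $j\geq1$. Let $P,Q$ be semi-ample $\QQ$-divisors on $W$, and let $\mathcal V$ be the volume of $P-Q$ on the generic fibre. If $\lambda$ is an integer with $\lambda\mathcal V>P^j\cdot Q$, then some multiple of $P-Q+\lambda e$ has a non-zero section.
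\end{lemma}

\begin{proof}
Normalizing intersection numbers affects both sides of the hypothesis equally, so we may take $Y'=Y$. After scaling, $P$ and $Q$ are base-point-free. Take a general $D\in|Q|$ and put $\mathcal E_i=g_*\cO(lP-iD)$. The quotient $\mathcal E_i/\mathcal E_{i+1}$ embeds in $g_*\cO_D(lP-iD)$. Hence
\[
\chi(\mathcal E_i)-\chi(\mathcal E_{i+1})\leq h^0(D,lP)=(P^j\cdot Q)\,l^j/j!+O(l^{j-1}).
\]
Also $\chi(\mathcal E_0)\geq-h^1(W,lP)\geq-O(l^j)$, and $\mathcal E_l$ has rank $\mathcal Vl^j/j!+o(l^j)$. By Riemann--Roch on $Y$,
\[
h^0\bigl(W,l(P-Q+\lambda e)\bigr)\geq(\lambda\mathcal V-P^j\cdot Q)\,l^{j+1}/j!+o(l^{j+1}).\qedhere
\]
\end{proof}

Let $d_1,\dots,d_N$ be positive weights. Consider a section of a line bundle near a smooth point of a product of $N$ varieties, and expand it in local coordinates on the factors. Its \emph{index} at the point is the least value of $\sum|\mathbf a_i|/d_i$ over the multi-indices $(\mathbf a_1,\dots,\mathbf a_N)$ with non-zero coefficient.

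For a non-zero form $\Phi$ of multidegree $(d_i)$ on $\PP=\prod\PP^{j_i}$, let $\mathcal Y_\sigma$ be the locus where its index is at least $\sigma$. Faltings' product theorem, see \cite[Theorem 3.1]{Fal} and \cite[Theorem 1]{Eve}, holds over any algebraically closed field of characteristic zero. It states that \emph{if all ratios $d_i/d_{i+1}$ are large enough in terms of $\eta>0$ and the $j_i$, then every common irreducible component of $\mathcal Y_\sigma$ and $\mathcal Y_{\sigma+\eta}$ is a product of subvarieties of the factors}. We add the height bound over $K$, following Faltings' argument.

\begin{lemma}\label{lem:product}
Given $\sigma>0$ and $j_1,\dots,j_N\geq1$, there is $C$ with the following property. Suppose that $d_i/d_{i+1}\geq C$ for all $i$, and that $\Phi$ has index at least $\sigma$ at $y\in\PP(\overline K)$. Then, for some $i$, the point $y_i$ lies on a hypersurface of $\PP^{j_i}$ of degree at most $C$ and height at most $Ch(\Phi)/d_i$.
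\end{lemma}

\begin{proof}
Let $j=\sum j_i$ and $\eta=\sigma/(j+1)$. Choose nested components through $y$ of the proper closed subsets $\mathcal Y_\eta\supseteq\dots\supseteq\mathcal Y_{(j+1)\eta}$. Two consecutive ones coincide. So $\mathcal Y_{a\eta}$ and $\mathcal Y_{(a+1)\eta}$ have a common component $B\ni y$ for some $a$, and $B=\prod B_i$ by the product theorem. Let $c_i$ be the codimension of $B_i$, and let $c=\sum c_i\geq1$.

Take the derivatives of $\Phi$ of weight less than $a\eta$, multiplied by all monomials that restore the multidegree. They cut out $\mathcal Y_{a\eta}$, and they have index at least $\eta$ along $B$. They extend to sections of a nef line bundle on $Y'\times\PP$ of class $\mathcal N=\sum d_iL_i+h(\Phi)e$.

Intersect $c$ general $\CC$-linear combinations of these sections one after the other, keeping at each step only the components that contain $\overline B$. These intersections are proper, because $B$ is a component of the common zero set. The result is a multiple $w\overline B$. For every product $\Pi$ of nef classes of complementary degree, we get
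\[
w\,\overline B\cdot\Pi\leq\mathcal N^c\cdot\Pi .
\]

The integer $w$ is the colength, at the generic point of $B$, of the ideal generated by the $c$ sections. It is at least the number of monomials of weight less than $\eta$ in $c$ local parameters, of which $c_i$ come from the $i$-th factor. So $w\geq\eta^c\prod d_i^{c_i}/c!$.

Choose $i$ with $c_i\geq1$. Taking $\Pi=e\cdot\prod_rL_r^{\dim B_r}$ gives $\deg B_i\leq(c!)^2\eta^{-c}$. Taking $\Pi=L_i\cdot\prod_rL_r^{\dim B_r}$ and using (c) gives $h(B_i)\leq(c!)^2\eta^{-c}h(\Phi)/d_i$. We conclude by (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:vojta}}
The inequality $\leq$ follows from \eqref{eq:Z2}, because $\inf_F\leq\ess_Z$. Suppose that the opposite inequality fails. Then there are $\varepsilon>0$ and arbitrarily large $\nu$ for which some point $x_\nu$ satisfies
\begin{equation}\label{eq:bad}
h(x_\nu)+\nu\ell(x_\nu)\leq-(\mu_L^*+3\varepsilon)\,\nu^2 .
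\end{equation}
By \eqref{eq:neron}, this forces $\ell(x_\nu)=O(\nu)$ and
\begin{equation}\label{eq:size}
C^{-1}\nu^2\leq h(x_\nu)\leq C\nu^2 .
\end{equation}
After decreasing $\varepsilon$, we may therefore assume that the $\nu$ are integers.

Choose $\gamma_0$ with $\beta\cdot\gamma_0\leq\varepsilon$, and then choose $N$ and $\delta$ by Lemma \ref{lem:big}. For a large number $\Lambda$, pick $\nu_1,\dots,\nu_N$ as in \eqref{eq:bad}, with $\nu_1\geq\Lambda$ and $\nu_{i+1}\geq\Lambda\nu_i$. Put
\[
x_i=x_{\nu_i},\qquad x=(x_1,\dots,x_N),\qquad b=\prod\nu_i,\qquad b_i=b/\nu_i .
\]
Call a product $Z=\prod Z_i\subseteq F^N$ \emph{$D$-small} if it contains $x$ and
\[
\deg Z_i\leq D,\qquad h(Z_i)\leq D\,\nu_i^2/\nu_1^2=D\,b_1^2/b_i^2\qquad\text{for all } i.
\]

\smallskip
\noindent{\bf Claim.} \emph{For every $D$ there is $D'\geq D$ such that the following holds when $\Lambda$ is large in terms of $D$. Every $D$-small product whose factors all have positive dimension strictly contains a $D'$-small product.}
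\smallskip

The Claim proves the theorem. Indeed, $F^N$ is $D$-small for a fixed $D$. After at most $Nm$ applications, some factor is the point $x_i$. Then $h(x_i)\leq D''\nu_i^2/\Lambda^2$, with $D''$ independent of $\Lambda$. For large $\Lambda$ this contradicts \eqref{eq:size}.

We now prove the Claim. Constants may depend on $D$ and on the data fixed before $\Lambda$. They do not depend on $\Lambda$, the $\nu_i$, the $x_i$ or the $Z_i$.

\smallskip
\emph{Step 1: coordinates.} Make a general linear change of coordinates over $\CC$. Then $X_0(x_i)\neq0$, and $p_i=(X_0:\dots:X_{j_i})$ is a finite morphism $Z_i\to\PP^{j_i}$. For $a>j_i$, let $G_{ia}(X_0,\dots,X_{j_i},X_a)$ be the irreducible equation of the projection of $Z_i$ to $\PP^{j_i+1}$. By (b), it has degree at most $D$ and height at most $h(Z_i)$.

The form $G'_{ia}=\partial G_{ia}/\partial X_a$ does not vanish identically on $Z_i$. If it vanishes at $x_i$, the Claim follows from (a). So we assume that $G'_{ia}(x_i)\neq0$ for all $i$ and $a$. Then the $G_{ia}$ define $Z_i$ near $x_i$, and $p=\prod p_i$ is \'etale at $x$. We use the functions $X_r/X_0$, $1\leq r\leq j_i$, as local coordinates on $Z_i$.

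\smallskip
\emph{Step 2: a section.} Take a smooth model $W$ of a resolution of $Z$ that is an isomorphism near $x$, with a birational morphism $W\to\mathcal Z$. The divisor $P$ is base-point-free on $W$. We can choose $W$ so that $Q$ extends to a semi-ample $\QQ$-divisor with
\[
\Bigl|h_Q-\frac1N\,\hat h_q\circ\Sigma\Bigr|\leq1 .
\]
For this, compose $\Sigma$ with multiplication by a large integer and with the embedding of $A$ given by a multiple of $q$. Then pull back $\cO(1)$ and rescale. The estimate is Tate's definition of $\hat h_q$.

By convexity of $\hat h_q$ and the inequality $\hat h_q\leq\hat h_{q_0}$,
\[
h_Q(z)\leq\sum b_i^2\,\hat h_{q_0}(\alpha(z_i))+1\leq C\bigl(h_P(z)+b_1^2\bigr).
\]
So $C(P+b_1^2e)-Q$ is pseudo-effective, by Lemma \ref{lem:ess}. By (c),
\[
P^{j+1}=(j+1)(P^j\cdot Z)\sum\frac{b_i^2\,h(Z_i)}{(j_i+1)\deg Z_i}\leq Cb_1^2\,(P^j\cdot Z).
\]
It follows that $P^j\cdot Q\leq Cb_1^2\,(P^j\cdot Z)$. Lemmas \ref{lem:big} and \ref{lem:siegel} now give a positive integer $\lambda\leq Cb_1^2$ and a non-zero section $s$ of
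\[
\mathcal M=l(P-Q+\lambda e)
\]
for some $l$. We may assume that $lQ$ is base-point-free.

\smallskip
\emph{Step 3: the height of $x$.} Put $u=\frac1N\sum\alpha(x_i)/\nu_i\in A(\overline K)_\RR$, so that $\Sigma(x)=Nbu$. By \eqref{eq:quadratic} and $\phi_q\psi_\gamma=\mathrm{id}$,
\[
0\leq\hat h_q(u+\psi_\gamma\xi)=\hat h_q(u)+\langle u,\xi\rangle+\beta\cdot\gamma .
\]
We have $\beta\cdot\gamma\leq\mu_L^*+\varepsilon$. Together with \eqref{eq:bad}, this gives
\[
h_P(x)-\frac1N\hat h_q(\Sigma x)\leq b^2\sum_i\left(\frac{h(x_i)+\nu_i\ell(x_i)}{\nu_i^2}+\beta\cdot\gamma\right)\leq-2\varepsilon Nb^2 .
\]
Since $\lambda+1\leq Cb^2/\Lambda^2$, for large $\Lambda$ we obtain
\begin{equation}\label{eq:negative}
h_{\mathcal M}(x)\leq-\varepsilon\,l\,b^2 .
\end{equation}

\smallskip
\emph{Step 4: the index.} Use the weights $lb_i^2$, and let $\mathbf a$ be a multi-index that computes the index of $s$ at $x$. Let $\iota\colon Y'\to W$ be the section defined by $x$. By minimality of $\mathbf a$, the corresponding Taylor coefficient is a well-defined non-zero rational section $s_{\mathbf a}$ of $\iota^*\mathcal M$. We bound its pole at a point $y\in Y'$, with local ring $\cO_y$.

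Scale the coordinate vector $(x_{i0},\dots,x_{iM})$ of $x_i$ and the forms $G_{ia}$ so that they are primitive over $\cO_y$. Put $\vartheta_{ia}=G'_{ia}(x_i)\in\cO_y$ and $\vartheta_i=\prod_a\vartheta_{ia}$. Substitute
\[
X_0=x_{i0},\qquad X_r=x_{ir}+x_{i0}\vartheta_i^2z_{ir}\quad(1\leq r\leq j_i),\qquad X_a=x_{ia}+\vartheta_{ia}w_{ia}\quad(a>j_i).
\]
Then $G_{ia}/\vartheta_{ia}^2$ has coefficients in $\cO_y$, and it is congruent to $w_{ia}$ modulo the ideal $(z,w_{ia}^2)$. By Hensel's lemma it has a root $w_{ia}\in\cO_y[[z]]$ without constant term.

We obtain a dominant morphism $\operatorname{Spec}\cO_y[[z]]\to\mathcal Z$, which parametrizes the formal germ of $Z$ at $x$. Its source is normal, so it lifts to the normalization of $\mathcal Z$.

Choose a section $s'$ of $lQ$ that does not vanish at $\iota(y)$. The product $ss'$ is a section of $l(P+\lambda e)$, so it descends to the normalization of $\mathcal Z$. Its expansion in $z$ therefore has coefficients in $\cO_y$. Up to a unit, the coefficient of $z^{\mathbf a}$ is $s_{\mathbf a}\prod\vartheta_i^{2|\mathbf a_i|}$. Hence
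\[
\ord_ys_{\mathbf a}\geq-2\sum_i|\mathbf a_i|\ord_y\vartheta_i .
\]
By the product formula and \eqref{eq:size},
\[
\frac1{[K':K]}\sum_y\ord_y\vartheta_{ia}=(\deg G_{ia}-1)\,h(x_i)+h(G_{ia})\leq C\nu_i^2 .
\]
Summing over $y$ gives $h_{\mathcal M}(x)\geq-C\sum|\mathbf a_i|\,b^2/b_i^2$. By \eqref{eq:negative}, the index of $s$ at $x$ is at least $\varepsilon/C$.

\smallskip
\emph{Step 5: descent.} Let $\Delta$ be the divisor of $ss'$, for any non-zero section $s'$ of $lQ$. Let $\Phi$ be an equation of its push-forward to $\PP$ under $p$, on the generic fibre. The multidegree of $\Phi$ is $d_i=lb_i^2\deg p$, and $\deg p\leq D^N$. Near $x$ the map $p$ is \'etale and $p^*p_*\Delta\geq\Delta$. So the index of $\Phi$ at $p(x)$, for the weights $d_i$, is bounded below by a positive constant.

Pass to a model where $p$ is a morphism. There $L_i$ and $p_i^*\cO(1)$ are nef, and $L_i-p_i^*\cO(1)$ is effective and vertical. Hence, by (c),
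\[
h(\Phi)\leq\Delta\cdot\prod L_i^{j_i}=l\deg p\,\Bigl(\lambda+\sum\frac{b_i^2\,h(Z_i)}{\deg Z_i}\Bigr)\leq Cd_1 .
\]
Since $d_i/d_{i+1}\geq\Lambda^2$, Lemma \ref{lem:product} applies. For some $i$, the point $p_i(x_i)$ lies on a hypersurface of degree at most $C$ and height at most $Cb_1^2/b_i^2$. Its equation does not vanish identically on $Z_i$, because $p_i$ is onto. Replace $Z_i$ by a component through $x_i$ of the zero locus of this equation on $Z_i$. By (a), the new product is $D'$-small. This proves the Claim and the theorem. \qed

\section{The curvature at the class of a fibre}\label{sec:curvature}

We return to the setting of Theorem \ref{thm:C}, with $\xi$ the restriction of $v$. Let $\zeta$ be the right-hand side of \eqref{eq:C1}. A smooth birational modification $\pi\colon F'\to F$ has the same Albanese variety as $F$, and its class $\beta$ is $\pi^*\beta_v$. So $\zeta=\inf\mu_L(F')$.

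\begin{proposition}\label{prop:ess}
We have $\ess_F(h_H+\nu\ell)=-(\zeta+o(1))\,\nu^2$ as $\nu\to+\infty$.
\end{proposition}

\begin{proof}
For $(\pi,L)$ as in Theorem \ref{thm:C}, we have $h_H\circ\pi\geq h_L-O(1)$ on a dense open set. So the inequality $\geq$ follows from \eqref{eq:Z1}.

For the converse, let $c$ be such that $D_\nu=H+\nu v+c\nu^2e$ is pseudo-effective along a sequence $\nu\to+\infty$. By Lemma \ref{lem:ess} and \eqref{eq:neron}, it is enough to show that $\zeta\leq c$.

We first replace the $D_\nu$ by effective divisors of bounded degree on $F$. There is a divisor $G_0$ on $X$ such that $D+G_0$ has a non-zero section for every big integral divisor $D$ \cite[Corollary 11.2.13]{Laz}. Approximating real classes by integral ones, we find an ample divisor $G$ with the following property: for every pseudo-effective class $D$ there is an effective integral divisor $\Delta$ such that $D+G-\Delta$ is ample.

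Fix an integer $l\geq1$, and let $\Delta_\nu$ be such a divisor for $lD_\nu$. The divisors $\Delta_\nu|_F$ have bounded degree, so they are points of a Hilbert scheme of divisors of finite type. Let $\mathcal S$ be a minimal closed subset that contains $\Delta_\nu|_F$ for infinitely many $\nu$, and discard the other $\nu$. Then $\mathcal S$ is irreducible, and each proper closed subset of $\mathcal S$ contains $\Delta_\nu|_F$ for only finitely many $\nu$.

Next we remove the fixed part of this family. Let $\pi\colon F'\to F$ be a smooth modification on which the ideal $\sum_{\Delta\in\mathcal S}\cO_F(-\Delta)$ becomes $\cO_{F'}(-E)$. The divisors $\pi^*\Delta-E$, for $\Delta\in\mathcal S$, are effective and numerically equivalent, and they have no common point. So they are nef.

A given point $x\in F'$ lies on $\pi^*\Delta-E$ exactly when $\Delta$ contains the subscheme defined by $\pi_*(\mathfrak m_x\cO_{F'}(-E))$. This is a proper closed condition on $\Delta\in\mathcal S$. Hence \emph{a given subvariety of $F'$ is contained in $\pi^*\Delta_\nu-E$ for only finitely many $\nu$.}

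Choose an ample $\QQ$-divisor $G'$ on $F'$ with $\pi^*H-G'$ effective, and put
\[
L=\pi^*H+\frac1l\,(\pi^*G+G'-E).
\]
This divisor is ample, because on $F'$
\[
lL\equiv(\pi^*\Delta_\nu-E)+\pi^*(lD_\nu+G-\Delta_\nu)+G' .
\]
Fix a smooth model of $F'$ that maps to $X$. On it, $\Delta_\nu-\overline E$ is effective. So, outside the support of $\pi^*\Delta_\nu-E$,
\[
0\leq h_{\Delta_\nu}-h_{\overline E}\leq l\,h_{D_\nu}+h_G-h_{\overline E}\leq l\,(h_L+\nu\ell+c\nu^2)+O(\nu).
\]

Thus every subvariety $Z\subseteq F'$ of dimension $j\geq1$ satisfies $\ess_Z(h_L+\nu\ell)\geq-c\nu^2-O(\nu)$ along our sequence. Insert this and Theorem \ref{thm:vojta} in \eqref{eq:Z2}. We get $(j+1)\mu_L(Z)\leq c+j\mu_L^*$, and therefore
\[
\mu_L^*-c\leq(m+1)\bigl(\mu_L^*-\mu_L(Z)\bigr).
\]
Letting $\mu_L(Z)$ tend to $\mu_L^*$ gives $\mu_L(F')\leq\mu_L^*\leq c$.

Finally, $(1+C/l)\pi^*H-L$ is effective up to $\QQ$-linear equivalence, for an integer $C$ that depends only on $G$ and $H$. Using $L/(1+C/l)$ in the definition of $\zeta$, we find $\zeta\leq(1+C/l)\,c$. Now let $l\to\infty$.
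\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $\beta_{-v}=\beta_v$, we may take $t>0$. Fix $c>0$ and put $\nu=1/(ct)$. Then
\[
e+tv+ct^2H=ct^2\,(H+\nu v+c\nu^2e).
\]
By Lemma \ref{lem:ess}, this class is pseudo-effective if and only if $\ess_F(h_H+\nu h_v)\geq-c\nu^2$. By Proposition \ref{prop:ess} and \eqref{eq:neron}, for small $t$ this holds if $c>\zeta$ and fails if $c<\zeta$. Since $\tau\geq0$ on $T(f)$, this proves \eqref{eq:C1}.

If $v$ has degree zero on vertical curves, the same class is nef if and only if $\inf_F(h_H+\nu h_v)\geq-c\nu^2$. So \eqref{eq:C2} follows in the same way from Theorem \ref{thm:vojta}.
\end{proof}

In the setting of \cite{FPP}, the result takes the following form.

\begin{corollary}\label{cor:surfaces}
Let $S$ be a smooth complex projective surface fibred over a curve, with fibre class $e$. If $v\in N^1(S)$ is orthogonal to all components of fibres, then $\tau(tv)$ and $\tau_{\mathrm{nef}}(tv)$ are both equal to
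\[
\frac{-v^2}{2\,H\cdot e}\,t^2+o(t^2).
\]
On the space of these classes, the quadratic form $-v^2$ has rank $\rho(S)-n(f)-2$.
\end{corollary}

\begin{proof}
As $F$ is a curve, both limits in Theorem \ref{thm:C} equal $\deg\beta_v/(H\cdot e)$. Now apply Lemma \ref{lem:flat}. The space $V(f)^\perp$ has dimension $\rho(S)-n(f)-1$, and the kernel of the intersection form on it is $\RR e$.
\end{proof}

\begin{corollary}\label{cor:nef}
Let $X$ be a smooth complex projective variety fibred over a curve. If $\Nef(X)$ is polyhedral near $e$, then $\rho(X)=1+d(f)+n(f)$.
\end{corollary}

\begin{proof}
Otherwise there is $v\in T(f)\setminus V(f)$, which we may take of degree zero on vertical curves by Lemma \ref{lem:flat}. Then $\tau_{\mathrm{nef}}(tv)\geq\tau(tv)\geq ct^2$ by Theorem \ref{thm:B}, and $\tau_{\mathrm{nef}}(tv)=O(t^2)$ by \eqref{eq:C2}. So $\tau_{\mathrm{nef}}(tv)$ is not linear for small $t\geq0$.
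\end{proof}

\begin{remark}
Over a base of higher dimension, a polyhedral nef cone does not imply \eqref{eq:formula}. Let $X\subset(\PP^1)^4$ be a general hypersurface of multidegree $(2,2,2,2)$. Then $\rho(X)=4$, and $\Nef(X)$ is simplicial because each projection to $(\PP^1)^3$ contracts a curve. Non-integral curves of bidegree $(2,2)$ have codimension two in their linear system. So a projection $f\colon X\to\PP^1\times\PP^1$ has $n(f)=0$ and $d(f)=1$, and the right-hand side of \eqref{eq:formula} is $3$.
\end{remark}

\begin{remark}\label{rem:charp}
In positive characteristic the limit in \eqref{eq:C1} need not exist, so \eqref{eq:pinch} cannot be improved to an asymptotic formula there. We use graphs of Frobenius, as in \cite[Remark 3.4]{Rab}.

Let $B$ be a curve of genus $g\geq2$ over $\mathbb F_{q^2}$ whose Frobenius acts on the Jacobian as multiplication by $q$. A Hermitian curve has this property after a quadratic extension. On $B\times B$, let $e,e'$ be the fibre classes of the two projections and $\Delta$ the diagonal. Put $H=e+e'$ and $v=\Delta-e-e'$, so that $v^2=-2g$.

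For $\nu=q^i$, the graph $\Gamma$ of the $i$-th power of Frobenius has class $e'+\nu v+\nu^2e$. Hence $\tau(v/\nu)\leq\nu^{-2}$. On the other hand, $\Gamma^2=(2-2g)\nu^2$, so $\Gamma+(2g-2)\nu^2e$ is nef. Intersecting this class with $e+tv+\tau(tv)H$ at $t=1/(g\nu)$ gives $\tau(tv)\geq1/(1+(2g-1)\nu^2)$. Therefore
\[
\liminf_{t\to0}\frac{\tau(tv)}{t^2}\leq1<\frac{g^2}{2g-1}\leq\limsup_{t\to0}\frac{\tau(tv)}{t^2}.
\]
Over $\CC$, the corresponding limit is $g$, by Corollary \ref{cor:surfaces}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem{Cas} C. Casagrande, \emph{Fano $4$-folds with rational fibrations}, Algebra Number Theory 14 (2020); arXiv:1902.01835.

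\bibitem{CLTU} A.-M. Castravet, A. Laface, J. Tevelev and L. Ugaglia, \emph{Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine Angew. Math. 800 (2023); arXiv:2009.14298.

\bibitem{Con} B. Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem}, Enseign. Math. 52 (2006).

\bibitem{DMS} V. Datar, R. Mete and J. Song, \emph{Minimal slopes and bubbling for complex Hessian equations}, arXiv:2312.03370.

\bibitem{Dem85} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985).

\bibitem{Dem11} J.-P. Demailly, \emph{Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture}, Pure Appl. Math. Q. 7 (2011).

\bibitem{Eve} J.-H. Evertse, \emph{An explicit version of Faltings' product theorem and an improvement of Roth's lemma}, Acta Arith. 73 (1995).

\bibitem{FPP} F. Fallucca, R. Pignatelli and F. Polizzi, \emph{The Picard number of fibred Mori dream surfaces}, arXiv:2608.29485.

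\bibitem{Fal} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. 133 (1991).

\bibitem{FW} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. 116 (1994).

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

\bibitem{Jia} N. Jiang, \emph{A generalized Vojta--R\'emond inequality over adelic curves}, arXiv:2611.14123.

\bibitem{Kahn} B. Kahn, \emph{D\'emonstration g\'eom\'etrique du th\'eor\`eme de Lang--N\'eron}, arXiv:math/0703063.

\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{Leh} B. Lehmann, \emph{Numerical triviality and pullbacks}, arXiv:1109.4382.

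\bibitem{LS} M. Lejmi and G. Sz\'ekelyhidi, \emph{The J-flow and stability}, Adv. Math. 274 (2015).

\bibitem{Liu} L. Liu, \emph{Mordell--Lang plus geometric Bogomolov}, arXiv:2609.38001.

\bibitem{Ogu} K. Oguiso, \emph{Shioda--Tate formula for an abelian fibered variety and applications}, arXiv:math/0703245.

\bibitem{Pig} R. Pignatelli, \emph{On the Cox ring of the Horikawa surfaces}, arXiv:2612.20679.

\bibitem{Rab} A. Rabindranath, \emph{Some surfaces with non-polyhedral nef cones}, Proc. Amer. Math. Soc. 147 (2019); arXiv:1502.06061.

\bibitem{Rem} G. R\'emond, \emph{In\'egalit\'e de Vojta g\'en\'eralis\'ee}, Bull. Soc. Math. France 133 (2005).

\bibitem{Voj} P. Vojta, \emph{Mordell's conjecture over function fields}, Invent. Math. 98 (1989).

\bibitem{Yam} K. Yamanoi, \emph{The second main theorem for small functions and related problems}, Acta Math. 192 (2004).

\bibitem{Zha} S. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8 (1995).

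\end{thebibliography}

\end{document}
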